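\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\title{Strong approximation of fractional Sobolev maps at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Brezis and Mironescu and of Detaille, smooth maps are dense in $W^{s,p}(Q;N)$, where $Q$ is a cube of dimension $m>sp$ and $N$ is a compact manifold, exactly when $\pi_{\floor{sp}}(N)$ is trivial. These theorems give no rate of convergence.
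We prove that, if moreover the lower homotopy groups of $N$ are finite, every Sobolev map is the strong limit of a smooth family of $N$-valued maps with the same derivative bounds and the same rate of convergence as a mollification. No other target has this property.
For general targets, $0<s<1$ and noninteger $sp$, we show that the rate is governed, up to powers, by the Lipschitz filling function of $\floor{sp}$-spheres in $N$. It is algebraic when $\pi_1(N)$ is finite and at best logarithmic for some aspherical manifolds.
\end{abstract}

\maketitle

\section{Introduction}

We study how fast a Sobolev map into a manifold can be approximated by smooth maps into the same manifold. Let $Q=(0,1)^m$ and let $N\subset\R^\nu$ be a compact connected smooth manifold without boundary. Throughout the paper,
\[
s>0,\qquad 1\le p<\infty,\qquad sp<m,\qquad k=\floor{sp}.
\]
The space $W^{s,p}(Q;N)$ consists of the maps in $W^{s,p}(Q;\R^\nu)$ with values in $N$ almost everywhere. We write $W^{0,p}=L^p$ and, for $0<s<1$,
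\[
[u]_{W^{s,p}}^p=\int_Q\int_Q\frac{\abs{u(x)-u(y)}^p}{\abs{x-y}^{m+sp}}\dif x\dif y .
\]

Bousquet, Ponce and Van Schaftingen proved that $C^\infty(\overline Q;N)$ is strongly dense in $W^{s,p}(Q;N)$ when $0<s<1$ and $\pi_1(N),\dots,\pi_k(N)$ are trivial \cite[Theorem~2]{BPVS14}. The same hypothesis had been used for $s\ge1$ in \cite{Hajlasz,BPVS13}. It is now known that density holds if and only if $\pi_k(N)$ is trivial. This is due to Bethuel \cite{Bethuel91} for $s=1$ (see also \cite{HangLin}), to Brezis and Mironescu \cite{BM15} for $s<1$, to Bousquet, Ponce and Van Schaftingen \cite{BPVS15} for integer $s$, and to Detaille \cite{Detaille} in general.

All these results are qualitative: they do not say how large the derivatives of an approximating map must be to reach a given accuracy. Without the constraint, mollification at scale $t$ gives derivatives of order $j$ bounded by $Ct^{-j}$ and an error $o(t^{s-\sigma})$ in $W^{\sigma,p}$. Can one do equally well with values in $N$?

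Our main result gives a positive answer under the assumption
\begin{equation}\label{eqH}
\pi_j(N)\text{ is finite for }1\le j<k,\qquad \pi_k(N)\text{ is trivial},
\end{equation}
which is weaker than that of \cite{BPVS14}.

\begin{theorem}\label{thmMain}
Assume \eqref{eqH}. For every $u\in W^{s,p}(Q;N)$ there exists $U\in C^\infty(\overline Q\times(0,1];N)$ such that, with $u_t=U(\cdot,t)$,
\begin{enumerate}[$(i)$]
\item $\abs{D^jU(x,t)}\le C_j\,t^{-j}$ for every $j\ge1$;
\item $\norm{u_t-u}_{W^{\sigma,p}(Q)}=o(t^{s-\sigma})$ as $t\to0$, for every $0\le\sigma\le s$;
\item if $s<1$, then
\[
\int_0^1\Bigl(\norm{u_t-u}_{L^p(Q)}^p+t^p\norm{DU(\cdot,t)}_{L^p(Q)}^p\Bigr)\frac{\dif t}{t^{1+sp}}\le C[u]_{W^{s,p}}^p .
\]
\end{enumerate}
Here $D$ is the derivative with respect to $(x,t)$, and the constants $C_j$ and $C$ do not depend on $u$.
\end{theorem}

The case $\sigma=s$ of $(ii)$ is strong density. Nothing is assumed about the groups $\pi_j(N)$ with $j>k$, although $U$ has no singularity of any dimension.

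The estimates are optimal. By the usual bound on the modulus of continuity, the left-hand side of $(iii)$ is at least a constant times $[u]^p_{W^{s,p}}$ for any $U$. Next, let $\gamma$ be a smooth embedded arc in $N$, and let $\alpha>0$ satisfy $(1+\alpha)sp<m$. The map $u(x)=\gamma(\sin\abs{x}^{-\alpha})$ belongs to $W^{s,p}(Q;N)$. A $C/t$-Lipschitz map cannot follow its oscillations on a ball of radius comparable to $t^{1/(1+\alpha)}$, so $\norm{u_t-u}_{L^p}^p\ge c\,t^{m/(1+\alpha)}$. The last exponent can be made arbitrarily close to $sp$.

For $s=1$ we obtain the classical Lipschitz truncation theorem with a manifold constraint. This is a quantitative form of Haj\l asz's approximation \cite{Hajlasz}.

\begin{corollary}\label{corTruncation}
Let $s=1$ and assume \eqref{eqH}. For every $u\in W^{1,p}(Q;N)$ there are $CL$-Lipschitz maps $v_L:\overline Q\to N$, $L\ge1$, such that $\abs{\{v_L\ne u\}}=o(L^{-p})$ as $L\to\infty$.
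\end{corollary}

One would like Theorem~\ref{thmMain} to hold whenever smooth maps are dense. This is false: even a small part of its conclusion forces \eqref{eqH}.

\begin{theorem}\label{thmConverse}
Assume that for every $u\in W^{s,p}(Q;N)$ there is a locally Lipschitz map $U:Q\times(0,1]\to N$ such that $t\abs{DU}$ is bounded and $\norm{U(\cdot,t)-u}_{L^p(Q)}=o(t^s)$. Then \eqref{eqH} holds.
\end{theorem}

It remains to find out what rate survives when only $\pi_k(N)$ is trivial and no regularity in $t$ is required. For $k\le1$, Theorem~\ref{thmMain} already applies. For $k\ge2$, let $F(R)$ be the least number such that every $R$-Lipschitz map $\Sph^k\to N$ has an $F(R)$-Lipschitz extension $B^{k+1}\to N$. Given $\sigma<s$, set
\[
e_L(u)=\inf\bigl\{\norm{u-v}_{W^{\sigma,p}(Q)} : v:\overline Q\to N\text{ is $L$-Lipschitz}\bigr\}.
\]

\begin{theorem}\label{thmFilling}
Let $0<\sigma<s<1$ and $2\le k<\sigma p$, and assume that $\pi_k(N)$ is trivial. There exists $\beta>1$ with the following properties.
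\begin{enumerate}[$(i)$]
\item For every $u\in W^{s,p}(Q;N)$ there is $C>0$ such that, for $R\ge1$,
\[
e_L(u)\le CR^{-1/\beta}\quad\text{whenever}\quad L\ge C\bigl(R+F(R)\bigr)^\beta .
\]
\item There are $u\in W^{s,p}(Q;N)$ and $c>0$ such that, for $R\ge1$,
\[
e_L(u)\ge cR^{-\beta}\quad\text{whenever}\quad L+R\le cF(R).
\]
\end{enumerate}
\end{theorem}

Thus $e_L(u)$ decays like a power of $L$ for every $u$ if and only if $F$ grows at most polynomially. By Manin's polynomial bound on null-homotopies in simply connected finite complexes \cite{Manin}, applied to the universal cover, this is the case when $\pi_1(N)$ is finite. On the other hand, for every $k\ge2$ there is an aspherical $N$ for which $F$ grows at least exponentially (Proposition~\ref{propSol}). Smooth maps are then dense, but some $u$ has $e_L(u)\ge c(\log L)^{-\beta}$ for large $L$. We do not determine for which targets the exact rate $e_L(u)=o(L^{\sigma-s})$ holds when no regularity in $t$ is required.

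The closest earlier result is Van Schaftingen's trace theorem \cite{VS}, which followed \cite{HardtLin,Bethuel14,MVS}. It shows that, for $s=1-1/p$, condition \eqref{eqH} characterizes the targets for which every map has a $W^{1,p}$ extension to the half-space. That extension is only a Sobolev map, so its slices need not be continuous. We adapt from \cite{VS} the construction of a controlled map on a generic skeleton (Lemma~\ref{lemSkeleton}). The use of finite homotopy groups to bound Lipschitz constants goes back at least to Ferry and Weinberger \cite{FW}. The new ingredient is Lemma~\ref{lemRetraction}, a Lipschitz map of the hyperbolic half-space which avoids all possible singularities while moving few points. The proof of Theorem~\ref{thmFilling}\,$(i)$ is a quantitative version of the homogeneous extension method of \cite{BM15}.

\section{Optimal rate for finite homotopy groups}

Fix $\delta>0$ such that the nearest point projection $\Pi$ onto $N$ is smooth near $\{\dist(\cdot,N)\le4\delta\}$. Let $\overline\Pi\in C_c^\infty(\R^\nu;\R^\nu)$ coincide with $\Pi$ on this set. We put $q=sp$ and, for $E\subset\overline Q\times(0,1]$,
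\[
\mu_t(E)=t^{-q}\,\abs{\{x\in Q:(x,t)\in E\}}.
\]
Theorem~\ref{thmMain} follows from the next statement, which restores the constraint on a map that is close to $N$ at most points.

\begin{proposition}\label{propCore}
Assume \eqref{eqH}. Let $w:\overline Q\times(0,1]\to\R^\nu$ be locally Lipschitz with $t\abs{Dw}\le\Lambda$, and let $B=\{\dist(w,N)>\delta/2\}$. Suppose either that $\int_0^1\mu_t(B)\frac{\dif t}{t}<\infty$, or that $k\le1$ and $\mu_t(B)\to0$ as $t\to0$. Then there are a locally Lipschitz map $V:\overline Q\times(0,1]\to N$ and a measurable set $E$ such that
\begin{enumerate}[$(i)$]
\item $t\abs{DV}\le C$;
\item outside $E$, we have $\dist(w,N)\le\delta$ and $V=\Pi\circ w$;
\item $\mu_t(E)\to0$ as $t\to0$, and $\int_0^1\mu_t(E)\frac{\dif t}{t}\le C\int_0^1\mu_t(B)\frac{\dif t}{t}$.
\end{enumerate}
The constant $C$ depends only on $m$, $q$, $N$ and $\Lambda$.
\end{proposition}

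Before proving the proposition, we deduce the theorem from it. We use three known facts. The first two are cases of the Gagliardo--Nirenberg inequality \cite{BM18}:
\begin{gather}
W^{s,p}(Q)\cap L^\infty(Q)\subset W^{1/2,2sp}(Q)\qquad(s\ge1,\ sp>1),\label{eqGN}\\
\norm{f}_{W^{\sigma,p}}\le C\norm{f}_{L^p}^{1-\sigma/r}\norm{f}_{W^{r,p}}^{\sigma/r}\qquad(0<\sigma<r).\label{eqInterp}
\end{gather}
The third is the continuity of composition: if $f_i\to f$ in $W^{s,p}(Q;\R^\nu)$ and $(f_i)$ is bounded in $L^\infty$, then $\overline\Pi\circ f_i\to\overline\Pi\circ f$ in $W^{s,p}$. See \cite[Claim~(5.43)]{BBM} or \cite{BPVS14} for $s<1$, and \cite{BM01,MS} for $s\ge1$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $a$ be the mean of $u$, and let $\bar u$ be the sum of $a$ and of Stein's extension of $u-a$ to $\R^m$. Then $\bar u$ is bounded independently of $u$. Choose $\varphi\in C_c^\infty(\R^m)$ with integral $1$ and vanishing moments of orders $1,\dots,\floor{s}+1$. Set $w(\cdot,t)=w_t=\varphi_t*\bar u$, where $\varphi_t=t^{-m}\varphi(\cdot/t)$. The standard estimates for convolutions give $t^j\abs{D^jw}\le C_j$,
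\begin{equation}\label{eqConv}
\norm{w_t-u}_{L^p(Q)}=o(t^s),\qquad w_t\to u\ \text{ in }W^{s,p}(Q),
\end{equation}
and, for $0<\sigma<1$ and $1\le r<\infty$,
\begin{equation}\label{eqBesov}
\int_0^1\Bigl(\norm{w_t-u}_{L^r(Q)}^r+t^r\norm{Dw(\cdot,t)}_{L^r(Q)}^r\Bigr)\frac{\dif t}{t^{1+\sigma r}}\le C[u]_{W^{\sigma,r}}^r .
\end{equation}

Since $\dist(w_t,N)\le\abs{w_t-u}$ almost everywhere, \eqref{eqConv} and Chebyshev's inequality give $\mu_t(B)\to0$. If $s<1$, then \eqref{eqBesov} with $(\sigma,r)=(s,p)$ gives
\begin{equation}\label{eqBad}
\int_0^1\mu_t(B)\frac{\dif t}{t}\le C[u]^p_{W^{s,p}} .
\end{equation}
If $s\ge1$ and $k\ge2$, this integral is finite by \eqref{eqGN} and \eqref{eqBesov} with $(\sigma,r)=(\frac12,2sp)$. So Proposition~\ref{propCore} applies in all cases, and provides $V$ and $E$.

Extend $V$ to $\R^m\times(0,\infty)$ by composing with the nearest point projections onto $\overline Q$ and $(0,1]$. Average it near $(x,t)$ against a nonnegative smooth kernel at scale $ct$, with $c$ small. This gives a smooth map $V_1$ with $\abs{V_1-V}\le\delta$ and $t^j\abs{D^jV_1}\le C_j$. Take $\chi\in C_c^\infty(\R^\nu;\R^\nu)$ such that $\abs\chi\le3\delta$ and $\chi(y)=y$ for $\abs y\le2\delta$. Define
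\[
U=\Pi\circ\bigl(V_1+\chi\circ(w-V_1)\bigr).
\]
The map $U$ is smooth, takes values in $N$, and satisfies $(i)$. Outside $E$ we have $\abs{w-V_1}\le2\delta$, and hence $U=\Pi\circ w$.

The difference $f_t=u_t-\overline\Pi\circ w_t$ therefore vanishes outside a set of measure $t^{sp}\mu_t(E)$, and $\abs{D^jf_t}\le C_jt^{-j}$. Thus $\norm{f_t}_{W^{j,p}}\le C_jt^{s-j}\mu_t(E)^{1/p}$ for every integer $j\ge0$. By \eqref{eqInterp}, $f_t\to0$ in $W^{s,p}$, and also $\norm{f_t}_{L^p}=o(t^s)$. By \eqref{eqConv} and the continuity of composition, $\overline\Pi\circ w_t-u$ has the same two properties. This proves $(ii)$ for $\sigma=0$ and $\sigma=s$, and \eqref{eqInterp} gives the other cases.

Finally,
\begin{multline*}
\norm{u_t-u}_{L^p}^p+t^p\norm{DU(\cdot,t)}_{L^p}^p\\
\le C\Bigl(t^{sp}\mu_t(E)+\norm{w_t-u}_{L^p}^p+t^p\norm{Dw(\cdot,t)}_{L^p}^p\Bigr).
\end{multline*}
Hence $(iii)$ follows from \eqref{eqBesov}, \eqref{eqBad} and Proposition~\ref{propCore}\,$(iii)$.
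\end{proof}

\begin{proof}[Proof of Corollary~\ref{corTruncation}]
By the classical truncation theorem \cite[\S6.6.3]{EG}, there are $CL$-Lipschitz maps $u^L:\overline Q\to\R^\nu$ with $\abs{\{u^L\ne u\}}=o(L^{-p})$. With $t=1/L$, take $v_L=\Pi\circ(u_t+\chi\circ(u^L-u_t))$. This map equals $u$ wherever $u^L=u$ and $\abs{u_t-u}\le2\delta$. We conclude by Theorem~\ref{thmMain}\,$(ii)$ with $\sigma=0$.
\end{proof}

The proof of Proposition~\ref{propCore} takes place in
\[
H=P\times(0,1],\qquad P=[0,3]^m,
\]
endowed with the distance $d$ of the hyperbolic metric $(\abs{\dif x}^2+\dif t^2)/t^2$. For $n\ge0$, let $t_n=3^{-n}$ and let $\cG_n$ be the subdivision of $P$ into closed cubes of side $3t_n$. Let $P_n^j$ be the union of their faces of dimension at most $j$.

A \emph{box of level $n$} is a set $S\times[t_{n+1},t_n]$, where $S$ is a cube of $\cG_n$. The sets $S\times\{t_n\}$ and $S\times[t_{n+1},t_n]$, where $S$ is now any face of any dimension of $\cG_n$, are the cells of a cell decomposition of $H$. Up to similarity there are finitely many of them. We denote by $H^j$ the $j$-dimensional skeleton.

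Given a family $\cB$ of boxes, let $G(\cB)$ be the union of the boxes that do not belong to $\cB$, and set
\[
A(\cB)=G(\cB)\cup H^{k+1},\qquad
b_n(\cB)=3^{-n(m-q)}\,\#\{D\in\cB: D\text{ has level }n\}.
\]
Note that $3^{-n(m-q)}$ is comparable to the integral of $t^{-1-q}$ over a box of level $n$.

We first map $H$ into $A(\cB)$. A vertical line is replaced by a path along which the grid is repeatedly coarsened. Most such paths enter $H^{k+1}$ after a few steps and then stay there. Each point is moved along its path just far enough to pass all the boxes of $\cB$ that the path meets outside $H^{k+1}$.

\begin{lemma}\label{lemRetraction}
For every family $\cB$ of boxes there are a family $\cE\supset\cB$ and a map $\Psi:H\to A(\cB)$, locally $C$-Lipschitz for $d$, such that $\Psi$ is the identity outside the boxes of $\cE$ and
\begin{equation}\label{eqCount}
b_n(\cE)\le C\sum_{l\ge0}3^{-\alpha\abs{n-l}}\,b_l(\cB).
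\end{equation}
The constants $C$ and $\alpha>0$ depend only on $m$ and $q$.
\end{lemma}

\begin{proof}
\emph{Step 1: the paths.}
For $l\ge1$, define $\gamma_l:[0,3]\to[0,3]$ as follows. On each interval of length $3t_l$ of the grid, $\gamma_l$ is continuous, fixes the endpoints, is constant on the two outer thirds and is affine on the middle third. Set $\gamma_0=0$. We let $\gamma_l$ act on $P$ coordinatewise. It is $3$-Lipschitz, preserves each cube of $\cG_l$, and maps $P^j_{l+1}$ into $P^j_l$.

For $y\in P$, let $\eta_l(y,\cdot):[0,1]\to H$ be the path from $(y,t_{l+1})$ to $(\gamma_l(y),t_l)$ made of $m+1$ affine pieces of equal duration. The $i$th piece moves the coordinate $y_i$ to $\gamma_l(y_i)$, and the last piece is vertical. Then:
\begin{enumerate}[$(a)$]
\item if $y$ lies in a cube $S$ of $\cG_l$, the path lies in $S\times[t_{l+1},t_l]$;
\item if $y\in P^k_{l+1}$, the path lies in $H^{k+1}$.
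\end{enumerate}

Let $z=(x,3^{-\tau})\in H$ with $n\le\tau\le n+1$, and put $x_\tau=x+(\tau-n)(\gamma_n(x)-x)$. For $\lambda\le\tau-1$, define $T(z,\lambda)=(0,1)\in H$ if $\lambda\le0$, and
\begin{equation}\label{eqPath}
T(z,\lambda)=\eta_l\bigl(\gamma_{l+1}\circ\dots\circ\gamma_{n-1}(x_\tau),\,l+1-\lambda\bigr)
\quad\text{if }0\le l\le\lambda\le l+1\le n .
\end{equation}
An empty composition is the identity. These definitions agree when $\tau$ or $\lambda$ is an integer.

The horizontal Lipschitz constant in \eqref{eqPath} is at most $C3^{n-l}$, while the height is multiplied by a factor comparable to $3^{n-l}$. Moreover, $\abs{\partial_\tau x_\tau}\le Ct_n$, and the paths $\eta_l$ have bounded hyperbolic speed. Thus $T$ is locally Lipschitz for $d$, with a constant depending only on $m$. The same holds for the map $\Phi:H\times[0,\infty)\to H$ given by
\[
\Phi(z,h)=
\begin{cases}
(1-h)z+h\,T(z,\tau-1)&\text{if }0\le h\le1,\\
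T(z,\tau-h)&\text{if }h\ge1.
\end{cases}
\]
There is $C_0=C_0(m)$ such that $d(\Phi(z,h),z)\le C_0$ for $h\le1$.

\emph{Step 2: the stopping time.}
Let $D=S\times[t_{l+1},t_l]\in\cB$. Put $\mathcal S(D,0)=\{D\}$. For $j\ge1$, let $\mathcal S(D,j)$ consist of the boxes of level $l+j$ whose base $I_1\times\dots\times I_m$ is contained in $S$ and has the following property: at least $k+1$ of the $I_i$ have the same midpoint as the interval of $\cG_{l+1}$ containing them. Then
\begin{equation}\label{eqShadow}
\#\mathcal S(D,j)\le C3^{j(m-k-1)} .
\end{equation}
For $M\ge2$ to be chosen, define
\[
J(z)=\sup\Bigl\{\bigl(j+2+MC_0-M\,d(z,D')\bigr)_+ : D\in\cB,\ j\ge0,\ D'\in\mathcal S(D,j)\Bigr\},
\]
with $J=0$ if $\cB$ is empty. If $D'$ has level $n'$, then $j\le n'$ and $d(z,D')\ge n'-\tau$. Hence $J$ is finite, and it is $M$-Lipschitz. Set
\[
\Psi(z)=\Phi(z,J(z)),
\]
and let $\cE$ be the family of boxes that meet $\{J>0\}$. Then $\cE\supset\cB$, and $\Psi$ is the identity outside the boxes of $\cE$.

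We check that $\Psi(z)\in A(\cB)$. If $J(z)<1$, then $z$ is at distance greater than $C_0$ from every box of $\cB$, so $\Psi(z)\in G(\cB)$.

Suppose that $J(z)\ge1$ and $\Psi(z)\notin A(\cB)$. Since $(0,1)$ is a vertex, $\Psi(z)$ is given by \eqref{eqPath} with $\lambda=\tau-J(z)\ge l$. In particular, $J(z)\le n+1-l$. Let $D'$ be a box of level $n$ containing $z$, and let $D$ be the box of level $l$ whose base contains that of $D'$. The base of $D'$ contains $x_\tau$, and the base of $D$ contains $y=\gamma_{l+1}\circ\dots\circ\gamma_{n-1}(x_\tau)$.

By $(a)$, $D\in\cB$. By $(b)$, at least $k+1$ coordinates of $y$ are not multiples of $3t_{l+1}$. On each interval of $\cG_{l+1}$, the function $\gamma_{l+1}\circ\dots\circ\gamma_{n-1}$ sends every point to an endpoint, except the interior points of the central interval of $\cG_n$. It follows that $D'\in\mathcal S(D,n-l)$. But then $J(z)\ge n-l+2$, a contradiction.

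\emph{Step 3: counting.}
The set $\{J>0\}$ is contained in the union of the $r_j$-neighborhoods of the boxes $D'\in\mathcal S(D,j)$, where $r_j=j/M+2+C_0$. The $r$-neighborhood of a box meets at most $Ce^{Cr}$ boxes, and their levels differ from that of the box by at most $r+2$. By \eqref{eqShadow}, a pair $(D,j)$ with $D$ of level $l$ contributes to $b_n(\cE)$ at most
\[
C\,3^{j(m-k-1)}\,3^{-(l+j)(m-q)}\,e^{C'j/M}
=C\,3^{-l(m-q)}\,3^{-j(k+1-q)}\,e^{C'j/M},
\]
where $C$ and $C'$ do not depend on $M$. It contributes nothing unless $\abs{n-l}\le2j+C$. Since $q<k+1$, we can choose $M$ so that $e^{C'/M}\le3^{(k+1-q)/2}$. Summing over $j$ and $D$ gives \eqref{eqCount} with $\alpha=(k+1-q)/4$.
\end{proof}

To define a map on $A(\cB)$ we need a standard compactness property (compare \cite{FW,VS}).

\begin{lemma}\label{lemCompact}
Let $K$ be a cube of dimension $j\ge1$ and let $L>0$. There is $L'$ such that, for every null-homotopic $L$-Lipschitz map $f:\partial K\to N$,
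\begin{enumerate}[$(i)$]
\item $f$ has an $L'$-Lipschitz extension $K\to N$;
\item if $\pi_j(N)$ is finite, every continuous extension of $f$ is homotopic, relative to $\partial K$, to an $L'$-Lipschitz one.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ascoli's theorem, there are finitely many such maps $f_1,\dots,f_r$ such that every $f$ is uniformly within $\delta$ of some $f_i$. Choose a Lipschitz extension of each $f_i$. In case $(ii)$, choose one in each relative homotopy class; these classes are in bijection with $\pi_j(N)$. Inserting the homotopy $\Pi\circ((1-\lambda)f+\lambda f_i)$ in a collar of $\partial K$ turns the chosen maps into extensions of $f$ with uniformly bounded Lipschitz constants. This operation is a bijection on relative homotopy classes.
\end{proof}

We extend the map $w$ of Proposition~\ref{propCore} to $\R^m\times(0,1]$ by successive reflections. For $\xi\in[0,1]^m$, we write $w^\xi(x,t)=w(x-\xi,t)$.

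\begin{lemma}\label{lemSkeleton}
Under the assumptions of Proposition~\ref{propCore}, there are $\xi\in[0,1]^m$, a family $\cB$ of boxes and a map $v:A(\cB)\to N$, $C$-Lipschitz for $d$, such that
\begin{enumerate}[$(i)$]
\item on $G(\cB)$, we have $\dist(w^\xi,N)\le\delta$ and $v=\Pi\circ w^\xi$;
\item $b_l(\cB)\to0$ and $\sum_lb_l(\cB)\le C\int_0^1\mu_t(B)\frac{\dif t}{t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\xi$ and $\cB$.}
Let $Z^\xi=\{\dist(w^\xi,N)>\delta\}$. Extend the grids to $[-3,3]^m$, let $\cZ_n$ be the family of boxes of level $n$ that meet $Z^0$, and put $a_n=3^{-n(m-q)}\#\cZ_n$. Since $t\abs{Dw}\le\Lambda$, we have $\dist(w,N)>\delta/2$ on a fixed proportion of each such box. Hence
\begin{equation}\label{eqan}
a_n\le C\int_{t_{n+1}}^{t_n}\mu_t(B)\frac{\dif t}{t}.
\end{equation}
If $k\le1$, take $\xi=0$ and let $\cB$ be the family of boxes of $H$ that meet $Z^0$. Then $(ii)$ follows from \eqref{eqan}.

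If $k\ge2$, let $\cB$ consist of the boxes $S\times[t_{l+1},t_l]$ such that $Z^\xi$ meets either the box itself or the set $(S\cap P_{l+1}^{k-1})\times(0,t_{l+1}]$. Choose $\xi$ uniformly at random. For $n\ge l$, the translate by $\xi$ of a cube of side $3t_n$ meets $P^j_l$ with probability at most $C3^{-(n-l)(m-j)}$. It meets a bounded number of cubes of $\cG_l$. Therefore the expectation of $b_l(\cB)$ is at most
\[
C\,3^{-l(m-q)}\sum_{n\ge l}\#\cZ_n\,3^{-(n-l)(m-k+1)}
=C\sum_{n\ge l}3^{-(n-l)(q-k+1)}a_n .
\]
So the expectation of $\sum_lb_l(\cB)$ is at most $C\sum_na_n$.

Likewise, the probability that $Z^\xi$ meets $P_l^k\times\{t_n\}$ is at most $C3^{l(m-k)}3^{-n(q-k)}a_n$. This is summable in $n$ because $q\ge k$. By the Markov inequality and the Borel--Cantelli lemma, we can fix $\xi$ so that $(ii)$ holds and
\begin{equation}\label{eqGeneric}
\text{for every $l$ and all large $n$,}\qquad Z^\xi\cap\bigl(P_l^k\times\{t_n\}\bigr)=\emptyset .
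\end{equation}

In both cases $g=\Pi\circ w^\xi$ is defined and continuous on $H\setminus Z^\xi$. This set contains the subcomplex $G=G(\cB)$.

\begin{Claim}
If $k\ge2$, then $g$ is null-homotopic on every finite subcomplex $K$ of $G\cap H^{k-1}$.
\end{Claim}

\begin{proof}[Proof of the claim]
Each cell of $K$ lies in a box $S\times[t_{l+1},t_l]\notin\cB$ and projects vertically into $S\cap P^{k-1}_{l+1}$. By the definition of $\cB$, the vertical segments below $K$ avoid $Z^\xi$. Hence, for some $l$ and all large $n$, we can deform $K$ inside $H\setminus Z^\xi$ into $P_l^{k-1}\times\{t_n\}$. As $P$ is contractible, the inclusion of $P_l^{k-1}$ in $P_l^k$ is null-homotopic. We conclude by \eqref{eqGeneric}.
\end{proof}

\emph{Step 2: construction of $v$.}
We first work in the finite complex $H_n=P\times[t_n,1]$. All Lipschitz constants refer to $d$. By scaling, Lemma~\ref{lemCompact} applies to all cells with uniform constants.

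Let $k\ge2$. By the claim and the homotopy extension property, the restriction of $g$ to $K=G\cap H^{k-1}\cap H_n$ has a continuous extension $f:H_n\to N$. We modify $f$ successively for $j=1,\dots,k-1$. On each $j$-cell not contained in $G$, we apply Lemma~\ref{lemCompact}\,$(ii)$, using the finiteness of $\pi_j(N)$. We then extend the resulting homotopies to $H_n$, keeping $f$ fixed on $K$ and on the $(j-1)$-skeleton. At the end, $f$ is still continuous on $H_n$, equals $g$ on $K$, and is $C$-Lipschitz on each cell of dimension at most $k-1$.

Set $v=g$ on $G\cap H_n$ and $v=f$ on $H^{k-1}\cap H_n$. On the boundary of a $k$-cell not contained in $G$, the map $v$ is null-homotopic, since $f$ extends it. We fill these cells by Lemma~\ref{lemCompact}\,$(i)$. Since $\pi_k(N)$ is trivial, we can then fill in the same way the $(k+1)$-cells not contained in $G$.

If $k\le1$, set $v=g$ on $G\cap H_n$ and choose the values at the other vertices arbitrarily. Since $N$ is $k$-connected, Lemma~\ref{lemCompact}\,$(i)$ fills the remaining cells up to dimension $k+1$.

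The bounds do not depend on $n$. By Ascoli's theorem we obtain a map $v$ on $A(\cB)$ that is $C$-Lipschitz on every cell and equals $g$ on $G$. Two disjoint cells are at distance bounded from below. If two cells meet, any two of their points can be joined through the intersection by a path of length comparable to their distance, because the cells are products of intervals. Since $N$ is bounded, $v$ is $C$-Lipschitz on $A(\cB)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCore}]
Take $\xi$, $\cB$ and $v$ from Lemma~\ref{lemSkeleton}, and then $\cE$ and $\Psi$ from Lemma~\ref{lemRetraction}. Define
\[
V(x,t)=v\bigl(\Psi(x+\xi,t)\bigr),
\]
and let $E$ be the set of $(x,t)$ such that $(x+\xi,t)$ lies in a box of $\cE$. Properties $(i)$ and $(ii)$ are immediate. For $t_{n+1}\le t\le t_n$, we have $\mu_t(E)\le C\sum_{\abs{i-n}\le1}b_i(\cE)$. So $(iii)$ follows from \eqref{eqCount} and Lemma~\ref{lemSkeleton}\,$(ii)$.
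\end{proof}

\section{Obstruction for infinite homotopy groups}

As for the extension of traces \cite{Bethuel14,MVS}, we glue together rescaled maps that carry more and more topology. The pointwise bound on $DU$ allows us to conclude by Stokes' formula. Let $\widetilde N$ be the universal cover of $N$, with the lifted metric. Fix $y_0\in N$ and a point $\tilde y_0$ above it.

\begin{lemma}\label{lemForm}
Let $j\ge1$ be the least integer such that $\pi_j(N)$ is infinite. There are a bounded closed $j$-form $\omega$ on $\widetilde N$, vanishing above a neighborhood of $y_0$, and smooth maps $f_R:\R^j\to N$, defined for large integers $R$, such that $f_R=y_0$ outside the unit ball and
\[
\abs{D^if_R}\le C_iR^i,\qquad\Bigl\lvert\int_{\R^j}\tilde f_R^*\omega\Bigr\rvert\ge cR^j
\]
for a suitable lift $\tilde f_R$.
\end{lemma}

\begin{proof}
Let $j\ge2$. Then $\widetilde N$ is compact, and by Serre's theorem $\pi_j(\widetilde N)$ is finitely generated. It therefore has positive rank. By the rational Hurewicz theorem, some closed $j$-form $\omega$ has a nonzero integral over some smooth map from $\R^j$ to $\widetilde N$ that equals $\tilde y_0$ outside a compact set. After subtracting an exact form, $\omega$ vanishes near the finite fiber of $y_0$. We take $R^j$ disjoint copies of this map, rescaled to size $c/R$, and project them to $N$.

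Let $j=1$. Choose a finite partition of unity on $N$ subordinate to small balls, one of whose functions equals $1$ near $y_0$, and lift it to $\widetilde N$. Multiply each lifted function by the distance from $\tilde y_0$ to the center of its ball, and add up. The sum $\psi$ has bounded gradient, is locally constant above a neighborhood of $y_0$, and differs from $\dist(\cdot,\tilde y_0)$ by a bounded function. Take $\omega=\mathrm d\psi$. Let $f_R$ be a concatenation of $R$ loops from a fixed finite generating set, representing an element of word length $R$. By the \v Svarc--Milnor lemma, its lift starting at $\tilde y_0$ ends at distance at least $cR$ from $\tilde y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConverse}]
\emph{Step 1: $\pi_k(N)$ is trivial.}
We may assume that $k\ge1$. Suppose that $f:\Sph^k\to N$ is smooth and not null-homotopic. As in \cite{SU}, consider $u(x',x'')=f((x'-a)/\abs{x'-a})$, where $x'\in\R^{k+1}$ and $a$ is the center of $(0,1)^{k+1}$. Since $sp<k+1$, we have $u\in W^{s,p}(Q;N)$.

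On each sphere $\{\abs{x'-a}=r\}\times\{x''\}$ with $\frac18<r<\frac14$, the map $U(\cdot,t)$ is null-homotopic. Hence $\abs{U(\cdot,t)-u}>\delta$ at some point of this sphere. By the Lipschitz bounds, $\abs{U(\cdot,t)-u}\ge\delta/2$ on a cap of radius $ct$. Integrating over the spheres gives $\norm{U(\cdot,t)-u}_{L^p}^p\ge ct^k\ge ct^{sp}$, a contradiction.

\emph{Step 2: the lower groups are finite.}
Suppose not, and apply Lemma~\ref{lemForm}, with $j\le k-1$. Write $x=(x',x'')\in\R^{j-1}\times\R^{m-j+1}$ and set
\[
v_R(x)=f_R(x',\abs{x''}-2).
\]
This map is smooth and equals $y_0$ outside the ball $B_4$. By \eqref{eqInterp}, $\norm{v_R-y_0}_{W^{s,p}(\R^m)}\le CR^s$.

Let $R_i=2^i$ and $\rho_i^{m-sp}=R_i^{-sp-1/2}$. For $i\ge i_0$, choose disjoint balls $B_{8\rho_i}(a_i)\subset Q$, and define
\[
u(x)=y_0+\sum_{i\ge i_0}\Bigl(v_{R_i}\Bigl(\frac{x-a_i}{\rho_i}\Bigr)-y_0\Bigr).
\]
The $i$th term has norm at most $C\rho_i^{(m-sp)/p}R_i^s=CR_i^{-1/(2p)}$. Thus $u\in W^{s,p}(Q;N)$. Let $U$ be given by the assumption.

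Fix $i$, write $R=R_i$, and let $W(x,t)=U(a_i+\rho_ix,\rho_it)$ on $B_8\times(0,1]$. With constants independent of $i$,
\begin{equation}\label{eqRescaled}
t\abs{DW}\le C,\qquad\int_{B_8}\abs{W(\cdot,t)-v_R}^p\le CKt^{sp},\qquad K=R^{sp+1/2}.
\end{equation}
For $e\in\Sph^{m-j}$ and $1<r\le\frac32$, consider the $j$-dimensional disk
\[
D_{e,r}=\bigl\{(x',\lambda e):\abs{(x',\lambda-2)}\le r\bigr\}.
\]
On this disk $v_R$ is a copy of $f_R$, and $v_R=y_0$ on its boundary.

Since $j<sp$, \eqref{eqRescaled} and Fubini's theorem give, for almost every $e$,
\[
\sum_n2^{nj}\int_{D_{e,3/2}}\abs{W(\cdot,2^{-n})-v_R}^p<\infty.
\]
As $W(\cdot,2^{-n})$ is $C2^n$-Lipschitz, it converges uniformly to $v_R$ on $D_{e,3/2}$. For small $\tau=2^{-n}$, the maps $W(\cdot,\tau)$ and $v_R$ are thus homotopic on $D_{e,r}$ through maps whose boundary values stay near $y_0$. Since $\omega$ vanishes above these values, a suitable lift $\widetilde W$ of $W$ satisfies
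\[
\Bigl\lvert\int_{D_{e,r}\times\{\tau\}}\widetilde W^*\omega\Bigr\rvert\ge cR^j .
\]

We have $\abs{\widetilde W^*\omega}\le Ct^{-j}$, and this form vanishes where $\abs{W-y_0}<\delta'$, for some fixed $\delta'>0$. Stokes' formula on $D_{e,r}\times[\tau,1]$ yields
\[
cR^j\le C+C\int_0^1t^{-j}\,\mathcal H^{j-1}\bigl(\{x\in\partial D_{e,r}:\abs{W(x,t)-y_0}\ge\delta'\}\bigr)\dif t .
\]
We average over $e$ and $r$ and use \eqref{eqRescaled} again:
\[
cR^j\le C+C\int_0^1t^{-j}\min\{1,Kt^{sp}\}\dif t\le CK^{\frac{j-1}{sp}}\log K\le CR^{j-\frac12}\log R .
\]
This is impossible for large $i$.
\end{proof}

\section{Rate for arbitrary targets}

In this section $0<\sigma<s<1$, $2\le k<\sigma p$, and $\pi_k(N)$ is trivial. By Lemma~\ref{lemCompact}, $F(R)$ is finite. Following Haj\l asz, we call $g$ an \emph{$s$-gradient} of $f$ if
\[
\abs{f(x)-f(y)}\le\abs{x-y}^s\bigl(g(x)+g(y)\bigr)
\]
for $x$ and $y$ outside a null set. Every $u\in W^{s,p}(Q)$ has an $s$-gradient in $L^p(Q)$, namely
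\[
g(x)=C\Bigl(\int_Q\frac{\abs{u(x)-u(z)}^p}{\abs{x-z}^{m+sp}}\dif z\Bigr)^{1/p}.
\]
To see this, average the triangle inequality over $z\in Q\cap B_{\abs{x-y}}(x)$. Conversely, if $g$ is an $s$-gradient of $f$, splitting the Gagliardo integral at $\abs{x-y}=\eta\le1$ gives
\begin{equation}\label{eqSplit}
\norm{f}_{W^{\sigma,p}(Q)}\le C\bigl(\eta^{s-\sigma}\norm{g}_{L^p(Q)}+\eta^{-\sigma}\norm{f}_{L^p(Q)}\bigr).
\end{equation}
It suffices to prove each part of Theorem~\ref{thmFilling} with its own value of $\beta$.

\begin{proof}[Proof of Theorem~\ref{thmFilling}\,$(i)$]
Constants may now depend on $u$, and we may assume that $R$ is large. Extend $u$ and its $s$-gradient $g$ to $\R^m$ by reflections. Let $\tau=C_1/R$, where $C_1\ge1$ is fixed below, and let $\varphi$ be a nonnegative mollifier. Set $f=\overline\Pi\circ(\varphi_\tau*u)$ and $g_\tau=\varphi_\tau*g$. Then $f$ is $C/\tau$-Lipschitz and satisfies the $s$-gradient inequality with $Cg_\tau$ at all points. Moreover, $\norm{\varphi_\tau*u-u}_{L^p(Q)}$ and $\norm{f-u}_{L^p(Q)}$ are at most $C\tau^s$.

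\emph{Step 1: a generic grid.}
Consider the grid of side
\[
\eta=C_2\tau^{(sp-k)/(m-k)}\in[\tau,1],
\]
translated by a uniformly random vector. Let $X$ be the union of the cubes that meet $\overline Q$, and let $X^j$ be its $j$-skeleton.

In a cube with center $a$, write $x=a+\frac\eta2y$ with $y\in[-1,1]^m$. Let $\theta(x)$ be the $(k+1)$th smallest of the numbers $\abs{y_i}$. When $\theta(x)>0$, set
\[
\rho(x)=a+\frac\eta2\Bigl(\max\bigl\{-1,\min\{1,y_i/\theta(x)\}\bigr\}\Bigr)_{1\le i\le m}.
\]
This is the retraction onto $X^k$ used in \cite{White,BPVS13}. The definitions agree on common faces, the function $\theta$ is $C/\eta$-Lipschitz, and $\abs{\{\theta<\varepsilon\}}\le C\varepsilon^{k+1}$. Furthermore,
\begin{equation}\label{eqRho}
\abs{\rho(x)-x}\le C\eta,\qquad\abs{\rho(x)-\rho(x')}\le C\abs{x-x'}/\theta(x).
\end{equation}
The second inequality follows from $\abs{D\rho}\le C/\theta$ if $\abs{x-x'}\le c\eta\theta(x)$, and from the first inequality otherwise.

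Both $\theta(x)$ and $\rho(x)-x$ depend only on the position of $x$ in its cube, and $sp<k+1$. By Fubini's theorem, the expectation of
\begin{equation}\label{eqAverage}
\int_Q\theta^{-sp}(g_\tau\circ\rho)^p
\end{equation}
is therefore at most $C$.

By Chebyshev's inequality and the Lipschitz bound, the set $\{\dist(\varphi_\tau*u,N)>\delta\}\cap[-1,2]^m$ is covered by $C\tau^{sp-m}$ cubes of side $\tau$. It meets $X^k$ with probability at most $C\tau^{sp-k}\eta^{k-m}$, which is less than $\frac12$ if $C_2$ is large. We fix a grid for which $f(X^k)\subset N$ and \eqref{eqAverage} is at most $C$.

\emph{Step 2: a null-homotopy.}
Contract $X$ to a corner by moving the coordinates linearly, one after another. This $C$-Lipschitz homotopy maps $X^{k-1}\times[0,1]$ into $X^k$. Composing it with $f$, we get an $N$-valued map on the boundary of $S\times[0,1]$ for each $k$-cell $S$. After identifying $S\times[0,1]$ with $B^{k+1}$, this map is $C_1/\tau$-Lipschitz; this fixes $C_1$.

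Filling these spheres gives a $CF(R)/\eta$-Lipschitz map $\Theta:X^k\times[0,1]\to N$ such that $\Theta(\cdot,0)=f$ and $\Theta(\cdot,1)$ is a constant $y_1$.

\emph{Step 3: the approximation.}
Put $\Lambda=(R+F(R))^3$ and $\varepsilon=\Lambda^{-sp/(k+1-sp)}$. Define
\[
v=
\begin{cases}
f\circ\rho&\text{where }\theta\ge\varepsilon,\\
\Theta(\rho,2-2\theta/\varepsilon)&\text{where }\varepsilon/2\le\theta\le\varepsilon,\\
y_1&\text{where }\theta\le\varepsilon/2 .
\end{cases}
\]
Since $1/\eta\le R$, the map $v:\overline Q\to N$ is $C\Lambda/\varepsilon$-Lipschitz. It is also bounded. Together with \eqref{eqRho}, this shows that a constant multiple of
\[
\theta^{-s}\,g_\tau\circ\rho+(\Lambda/\varepsilon)^s\mathbf 1_{\{\theta<\varepsilon\}}
\]
is an $s$-gradient of $v$. Its $L^p$ norm is at most $C$, by the bound on \eqref{eqAverage} and the choice of $\varepsilon$. Moreover,
\[
\norm{v-f}_{L^p(Q)}^p\le C\eta^{sp}\int_Q\bigl(g_\tau^p+(g_\tau\circ\rho)^p\bigr)+C\varepsilon^{k+1}\le C\eta^{sp}.
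\]
Applying \eqref{eqSplit} to $v-u$, we get $\norm{v-u}_{W^{\sigma,p}}\le C\eta^{s-\sigma}$. Now $\eta$ is a constant times a negative power of $R$, and $\Lambda/\varepsilon$ is a power of $R+F(R)$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFilling}\,$(ii)$]
For $R_i=2^i$, choose an $R_i$-Lipschitz map $f_i:\Sph^k\to N$ all of whose extensions to $B^{k+1}$ have Lipschitz constant at least $F(R_i)/2$.

Fix a map $\zeta:\R^{k+1}\to\Sph^k$ with the following properties. It equals $x/\abs x$ on $[-1,1]^{k+1}$, has one further singularity of the same form and of opposite degree, is locally Lipschitz elsewhere, and is constant outside a ball. Since $sp<k+1$, it has finite $W^{s,p}$ seminorm. Modify $f_i\circ\zeta$ outside that ball by a path from its constant value to a fixed point $y_0\in N$. We obtain maps $v_i$ that equal $y_0$ outside a fixed ball and satisfy $\norm{v_i-y_0}_{W^{s,p}(\R^{k+1})}\le CR_i$.

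Let $\rho_i=R_i^{-\beta}$, with $\beta$ so large that $\sum_i\rho_i^{(k+1-sp)/p}R_i<\infty$. For suitable centers $a_i$, the terms of
\[
u(x',x'')=y_0+\sum_{i\ge i_0}\Bigl(v_i\Bigl(\frac{x'-a_i}{\rho_i}\Bigr)-y_0\Bigr)
\]
have disjoint supports in $(0,1)^{k+1}$. Then $u\in W^{s,p}(Q;N)$.

Let $L+R\le cF(R)$, and choose $i\ge i_0$ with $R\le R_i\le CR$. Let $v:\overline Q\to N$ be $L$-Lipschitz. For $\rho_i/2<r<\rho_i$, consider the cube $K=\{\abs{x'-a_i}_\infty\le r\}\times\{x''\}$. Suppose that $\abs{u-v}\le\delta$ on $\partial K$. We rescale $v|_K$ and attach the collar $\Pi\circ((1-\lambda)v+\lambda u)$. This gives an extension of $f_i$ with Lipschitz constant at most $C(L+R)$, which is impossible if $c$ is small.

Hence $\abs{u-v}>\delta$ somewhere on one of the faces of $K$. This face lies in a $k$-dimensional coordinate slice of $Q$. Since $\sigma p>k$, Morrey's inequality bounds the $W^{\sigma,p}$ norm of $u-v$ on that slice from below by a positive constant. We integrate over $r$ and $x''$ and use the Fubini property of $W^{\sigma,p}$. This gives $\norm{u-v}_{W^{\sigma,p}(Q)}^p\ge c\rho_i\ge cR^{-\beta}$.
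\end{proof}

We end with the aspherical example. The solvable groups involved and their filling properties are classical \cite{Gromov,Young}; we include the short computation that we need.

\begin{proposition}\label{propSol}
For every $k\ge2$ there is a compact aspherical manifold $N$ of dimension $2k+1$ such that $F(R)\ge e^{cR}$ for some $c>0$ and all large $R$.
\end{proposition}

\begin{proof}
Let $\mathfrak a=\{h\in\R^{k+1}:\sum_ih_i=0\}$ act on $\R^{k+1}$ by the diagonal matrices with entries $e^{h_i}$. Give $\R^{k+1}\rtimes\mathfrak a$ the left-invariant metric $\sum_ie^{-2h_i}\dif x_i^2+\abs{\dif h}^2$. By Dirichlet's unit theorem, the integers and the totally positive units of a totally real field of degree $k+1$ form a cocompact lattice in this group. Let $N$ be the quotient, embedded isometrically in some $\R^\nu$.

Take an odd, smooth, nondecreasing function $\kappa$ such that $\kappa(z)=1$ for $z\ge(2k+2)^{-1/2}$. For $R\ge1$, map $z\in\Sph^k$ to the point with coordinates
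\[
x_i=e^R\kappa(z_i),\qquad h_i=2R\bigl(1-(k+1)z_i^2\bigr).
\]
Wherever $\kappa'(z_i)\ne0$ we have $h_i\ge R$, so this map is $CR$-Lipschitz. Its $x$-component has degree one onto the boundary of $[-e^R,e^R]^{k+1}$.

Any $L$-Lipschitz filling of its projection to $N$ lifts to the group. The integral over this lift of the closed form $\dif x_1\wedge\dots\wedge\dif x_{k+1}$, which has norm one, equals $(2e^R)^{k+1}$. Hence $L\ge ce^R$.
\end{proof}

\end{document}
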